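\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Wronskians and Korenblum's constant]
{Wronskian estimates and the lower bound $0.65$ for Korenblum's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30H20; Secondary 30C80, 30F45}
\keywords{Bergman space, Korenblum's constant, Wronskian, Ahlfors' lemma,
Wiener--Hopf factorization}

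\begin{document}

\begin{abstract}
We show that Korenblum's constant for the Bergman space $A^2(\D)$ satisfies
\[
 c_2\geq0.65.
\]
The previous record was $0.52755$, and it is known that $c_2<0.6779$.
A curvature argument bounds $\abs f^2-\abs g^2$ on the inner disk in terms of
the Wronskian $f'g-fg'$. A Wiener--Hopf factorization on the annulus in turn
gives a sharp bound for the Wronskian. The numerical part of the proof can be
checked on a pocket calculator.
\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the unit disk and $dA$ for area measure divided by $\pi$. A
holomorphic function $f$ on $\D$ belongs to the Bergman space $A^2(\D)$ when
\[
 \norm f_{A^2}^2=\int_\D\abs f^2\,dA
\]
is finite. Call $c\in(0,1)$ \emph{admissible} if, for all $f,g\in A^2(\D)$,
\[
 \abs{f(z)}\leq\abs{g(z)}\ \text{ for }c<\abs z<1
 \quad\Longrightarrow\quad \norm f_{A^2}\leq\norm g_{A^2}.
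\]
Korenblum's constant $c_2$ is the least upper bound of the admissible numbers.

Korenblum \cite{Korenblum1991} conjectured that admissible numbers exist, and
Hayman \cite{Hayman1999} confirmed this with $c=0.04$. Work of Hinkkanen
\cite{Hinkkanen1999}, Schuster \cite{Schuster2006} and Wang
\cite{Wang2006,Wang2011,Wang2025} raised the bound to $0.3554$, and Wikstr\"om
\cite{WikMoment} reached $0.4263$ by moment duality. The current record,
\[
 c_2\geq0.52755,
\]
is also due to Wikstr\"om \cite{WikKernel}. It rests on linear inequalities
for the squared Taylor coefficients, obtained from the Hardy spaces of the
annulus. He showed that his criterion fails at $0.527558$, and pointed to
nonlinear consequences of the hypothesis as a possible way forward. From above,
an example of Wang \cite{Wang2008} gives $c_2<0.6778995$.

We obtain such nonlinear consequences from the Wronskian of $f$ and $g$. They
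close about four fifths of the gap between the two records.

\begin{theorem}\label{thm:main}
The number $0.65$ is admissible. In particular,
\[
 c_2\geq0.65.
\]
\end{theorem}

We do not determine $c_2$; see Remark~\ref{rem:final}.

Here is an outline of the proof. For $f=\sum a_kz^k$ and $g=\sum b_kz^k$, put
\[
 d_k=\abs{b_k}^2-\abs{a_k}^2,\qquad D(t)=\sum_{k\geq0}d_kt^k,\qquad W=f'g-fg'.
\]
Thus $D(t)$ is the mean of $\abs g^2-\abs f^2$ over $\abs z^2=t$, and we must
show that $\int_0^1D(t)\,dt\geq0$. The integrand can be negative only for
$t<c^2$. There we bound it in terms of $W$ by a version of Ahlfors' lemma
(Lemma~\ref{lem:curvature}), with no assumption on the zeros of $g$. Combined
with the Schwarz--Pick lemma, this already gives $c_2\geq0.595$ in a few lines
(Remark~\ref{rem:quick}).

To go further, we divide $f$ and $g$ by a common factor so that
$\abs g^2-\abs f^2=1$ on the middle circle $\abs z=\sqrt c$. The difference
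analogue $f(z)g(cz)-g(z)f(cz)$ of the Wronskian is then bounded by $1$ in $\D$.
At the origin this improves on the Schwarz--Pick lemma by a factor of about
$\pi/2$ (Proposition~\ref{prop:normal}). Finally, we write the weights $1/(k+1)$
as a combination of Wikstr\"om's kernel weights and of circles in the inner disk,
and we apply a quantitative form of his inequalities
(Proposition~\ref{prop:kernel}).

\subsection*{Tools and computations}
This paper was produced by an AI system (Claude), and no software was run. The
numerical input consists of finitely many values of elementary functions, all
displayed in Section~\ref{sec:verification}.

\section{The kernel inequalities}

Fix $0<c<1$, and set
\[
 q=c^2,\qquad L=\log(1/q),\qquad \A=\{z:c\leq\abs z\leq1\}.
\]
We call $(f,g)$ \emph{regular} if $f$ and $g\not\equiv0$ are holomorphic near
$\overline\D$, and $\omega=f/g$ extends holomorphically to a neighborhood of
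$\A$ with $\abs\omega<1$ on $\A$.

It is enough to prove the norm inequality for regular pairs. Indeed, let
$f,g\in A^2(\D)$ with $g\not\equiv0$ and $\abs f\leq\abs g$ for $c<\abs z<1$. The
meromorphic function $\omega$ has no pole on $\abs z=c$, and $\abs\omega\leq1$
there. Hence, for each $\eta\in(0,1)$, the pair $(\eta f(\lambda z),g(\lambda z))$
is regular for all $\lambda<1$ close to $1$. Now let $\lambda\to1$ and then
$\eta\to1$.

For $s>0$, define
\[
 K(s)=\sum_{k\geq0}d_k\,\frac{q^k}{q^k+s}.
\]
The inequality $K(s)\geq0$ is \cite[Theorem~1.2]{WikKernel}. We need the following
strengthening. Its proof combines the spaces used there with a standard
inequality for triangular contractions; compare \cite{Parrott1978}.

\begin{proposition}\label{prop:kernel}
If $(f,g)$ is regular and $s>0$, then $K(s)\geq0$ and
\begin{equation}\label{eq:kernel}
 \sqrt{K(s)K(q/s)}\geq\frac{(1-q)s}{(1+s)(q+s)}\,\abs{W(0)}.
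\end{equation}
\end{proposition}

\begin{proof}
Give $L^2(\partial\A)$ the norm whose square is the mean square on $\abs z=1$
plus $s$ times the mean square on $\abs z=c$. The functions $z^n$,
$n\in\mathbb Z$, are orthogonal, with $\norm{z^n}^2=1+sq^n$. Let $P$ be the
orthogonal projection onto their closed span, and let $P^\perp=I-P$. The operator
$T$ of multiplication by $\omega$ is a contraction, and $P^\perp TP=0$.

Let $\epsilon$ be the function equal to $s$ on the outer circle and to $-1$ on
the inner one. For $k\geq0$, direct calculation gives
\begin{gather*}
 P(z^k\epsilon)=\frac{s(1-q^k)}{1+sq^k}\,z^k,\qquad
 \norm{P^\perp(z^k\epsilon)}^2=\frac{(1+s)^2q^k}{q^k+1/s},\\
 P(\bar z^kz)=\frac{1+sq}{1+sq^{1-k}}\,z^{1-k},\qquad
 \norm{P(\bar z^kz)}^2=\frac{(1+sq)^2q^k}{q^k+sq}.
\end{gather*}
Put $u=P^\perp(g\epsilon)$ and $v=P(\bar gz)$. Since $P^\perp TP=0$, we have
\[
 u_1:=P^\perp Tu=P^\perp(f\epsilon),\qquad v_1:=PT^*v=P(\bar fz).
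\]
As $P$ commutes with rotations, different values of $k$ contribute orthogonal
terms. Therefore
\[
 \norm u^2-\norm{u_1}^2=(1+s)^2K(1/s),\qquad
 \norm v^2-\norm{v_1}^2=(1+sq)^2K(sq).
\]
Moreover,
\[
 \langle Tu,v\rangle=\langle gP(f\epsilon)-fP(g\epsilon),z\rangle
 =s(1-q)(a_1b_0-a_0b_1)=s(1-q)W(0).
\]
Now apply $2\re\langle T\phi,\psi\rangle\leq\norm\phi^2+\norm\psi^2$ to
$\phi=u+\lambda v_1$ and $\psi=u_1+\lambda v$, where $\lambda\in\mathbb C$. Since
$\langle Tv_1,u_1\rangle=0$, the result is
\[
 2s(1-q)\re\bigl(\bar\lambda W(0)\bigr)
 \leq(1+s)^2K(1/s)+\abs\lambda^2(1+sq)^2K(sq).
\]
The choice $\lambda=0$ shows that $K\geq0$. Optimizing over $\lambda$ and
replacing $s$ by $1/s$ gives \eqref{eq:kernel}.
\end{proof}

\section{A normalization on the middle circle}

Invariant distances on the annulus have been applied to this problem before;
see \cite{Schuster2006,Wang2025}. We use the infinitesimal version. For a regular
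pair, the Schwarz--Pick lemma applied to $\omega$ states that
\begin{equation}\label{eq:SP}
 \abs{W(z)}\leq
 \frac{\pi\bigl(\abs{g(z)}^2-\abs{f(z)}^2\bigr)}
      {L\sqrt t\,\sin\bigl(\pi\log(1/t)/L\bigr)},
 \qquad q<t=\abs z^2<1.
\end{equation}
The second inequality in \eqref{eq:w} below goes beyond this.

\begin{proposition}\label{prop:normal}
A regular pair can be written as $f=hF$, $g=hG$, where $h,F,G$ are holomorphic
near $\overline\D$, the pair $(F,G)$ is regular, and
\[
 \abs G^2-\abs F^2=1\qquad\text{on }\abs z=\sqrt c,
\]
in such a way that $w(\zeta)=(1-c)(F'G-FG')(\sqrt c\,\zeta)$ satisfies
\begin{equation}\label{eq:w}
 \sup_\D\abs w\leq\frac{\pi(1-c)}{L\sqrt c},\qquad
 \abs{w(0)}^2+\abs{w'(0)}\leq1.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Pi$ be a polynomial whose zeros are those of $g$ in $\A$, counted with
multiplicity. Then $f_1=f/\Pi$ and $g_1=g/\Pi$ are holomorphic near $\overline\D$,
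and $\abs{f_1}<\abs{g_1}$ on $\A$.

The reflection $z\mapsto c/\bar z$ maps $\A$ onto itself and fixes each point of
the middle circle. Write $\phi^*(z)=\overline{\phi(c/\bar z)}$. The function
\[
 \Theta=g_1g_1^*-f_1f_1^*
\]
is holomorphic near $\A$. It has no zeros in $\A$, because
$\abs{f_1f_1^*}<\abs{g_1g_1^*}$ there, and it is positive on the middle circle.
So it has a holomorphic logarithm $\sum_{n\in\mathbb Z}\lambda_nz^n$ near $\A$
which is real on that circle, that is, $\lambda_{-n}=c^n\bar\lambda_n$. Hence
\[
 \Theta=h_1h_1^*,\qquad
 h_1=\exp\Bigl(\frac{\lambda_0}2+\sum_{n\geq1}\lambda_nz^n\Bigr),
\]
and $h_1$ is holomorphic and zero-free near $\overline\D$. Put $F=f_1/h_1$,
$G=g_1/h_1$ and $h=\Pi h_1$. Then
\begin{equation}\label{eq:det}
 GG^*-FF^*=1\qquad\text{on }\A.
\end{equation}
On the middle circle this is the required normalization. The first inequality in
\eqref{eq:w} follows from \eqref{eq:SP} for $(F,G)$ at $t=c$, together with the
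maximum principle.

For $\abs z=1$, equation \eqref{eq:det} reads
$G(z)\overline{G(cz)}-F(z)\overline{F(cz)}=1$. Hence, for $\abs z=1$,
\begin{multline*}
 1-\abs{F(z)G(cz)-G(z)F(cz)}^2\\
 =\bigl(\abs{G(z)}^2-\abs{F(z)}^2\bigr)\bigl(\abs{G(cz)}^2-\abs{F(cz)}^2\bigr)\geq0,
\end{multline*}
as one sees by writing $1=\abs{G(z)\overline{G(cz)}-F(z)\overline{F(cz)}}^2$ and
expanding. Thus the holomorphic function
\[
 S(z)=\frac{F(z)G(cz)-G(z)F(cz)}z
\]
is bounded by $1$ in $\D$, and so $\abs{S(0)}^2+\abs{S'(0)}\leq1$. Comparison of
Taylor coefficients gives
\[
 S(0)=w(0),\qquad S'(0)=\frac{1+c}{2\sqrt c}\,w'(0).
\]
Since $1+c\geq2\sqrt c$, the proof is complete.
\end{proof}

After multiplying $f$ and $F$ by a unimodular constant, we may assume that
$\sigma=w(0)$ lies in $[0,1]$. Write
$H(\zeta)=h(\sqrt c\,\zeta)=\sum H_k\zeta^k$. Since $W=h^2(F'G-FG')$, we have
\begin{equation}\label{eq:H}
 D(c)=\sum_{k\geq0}\abs{H_k}^2,\qquad (1-c)\abs{W(0)}=\sigma\abs{H_0}^2.
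\end{equation}

\section{A curvature lemma}

On the set where $\abs F>\abs G$, the quotient
$\abs{F'G-FG'}/(\abs F^2-\abs G^2)$ is the pullback of the hyperbolic metric
under $G/F$. We compare it with an explicit metric by Ahlfors' method
\cite{Ahlfors1938}. The idea of building zeros into the comparison metric goes
back to Nehari \cite{Nehari1947}; see also \cite{KrausRoth}.

\begin{lemma}\label{lem:curvature}
Let $F,G,A,B$ be holomorphic near the disk $\abs z\leq c$. Suppose that
$\abs F\leq\abs G$ on $\abs z=c$, and that $F'G-FG'=AB$, where $A\neq0$ and
$\abs B<1$ on the closed disk. Then
\[
 \abs{F}^2-\abs{G}^2\leq\frac{q-\abs z^2}{c}\cdot
 \frac{\abs A\,(1+\abs B^2)}2,\qquad \abs z\leq c.
\]
\end{lemma}

\begin{proof}
Take $r>c$ so close to $c$ that $A\neq0$ and $\abs B<1$ for $\abs z\leq r$. Put
\[
 N=\abs F^2-\abs G^2,\qquad
 N_r=\frac{r^2-\abs z^2}{2r}\,\abs A\,(1+\abs B^2).
\]
Where $N>0$, differentiation gives
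$\partial\bar\partial\log N=-\abs{AB}^2/N^2$. Since $\max_{\abs z\leq r}\abs B<1$,
the Schwarz--Pick inequality $\abs{B'}<r(1-\abs B^2)/(r^2-\abs z^2)$ is strict.
Therefore
\begin{align*}
 \partial\bar\partial\log N_r
 &=-\frac{r^2}{(r^2-\abs z^2)^2}+\frac{\abs{B'}^2}{(1+\abs B^2)^2}\\
 &<-\frac{r^2}{(r^2-\abs z^2)^2}\cdot\frac{4\abs B^2}{(1+\abs B^2)^2}
 =-\frac{\abs{AB}^2}{N_r^2}.
\end{align*}
Suppose that the maximum of $N/N_r$ over $\abs z\leq c$ exceeds $1$. Since
$N\leq0$ on the boundary, it is attained at an interior point, where
\[
 0\geq\partial\bar\partial\log\frac N{N_r}
 >\abs{AB}^2\Bigl(\frac1{N_r^2}-\frac1{N^2}\Bigr)\geq0.
\]
This is impossible. Hence $N\leq N_r$, and we let $r\to c$.
\end{proof}

\begin{remark}\label{rem:quick}
The lemma and \eqref{eq:SP} alone improve the previous record. For a regular pair,
let $I$ be the mean of $\abs W$ over $\abs z=c$. Apply the lemma to $(f,g)$, taking
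for $A$ the outer function with $\abs A^2=\abs W^2+\varepsilon$ on that circle. It
extends across the circle because its boundary modulus is positive and real
analytic. Let $\varepsilon\to0$. Since the circular means of $\abs A$ and $\abs W$
increase with the radius, we obtain
\[
 D(t)\geq-\frac{q-t}c\,I\quad(t<q),\qquad
 D(t)\geq\frac{L\sqrt t}\pi\sin\Bigl(\frac{\pi\log(1/t)}L\Bigr)I\quad(t>q).
\]
Consequently,
\[
 \int_0^1D(t)\,dt\geq\Bigl(\frac{L^2(1+c^3)}{\pi^2+9L^2/4}-\frac{c^3}2\Bigr)I.
\]
So $c$ is admissible whenever $c^3(\pi^2+L^2/4)\leq2L^2$. This holds for $c=0.595$.
\end{remark}

\section{An explicit certificate}

In \cite{WikKernel}, the weights $1/(k+1)$ are represented by kernel weights alone,
after a pole of $1/\log$ has been removed with the help of a Blaschke product. We
remove the pole with a sum over circles in the inner disk instead. Put
\[
 t_j=q^{j+5/3}\quad(j\geq0),\qquad \nu(x)=K(e^{L-x})\geq0\quad(x\in\R),
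\]
and let $m=m_1+m_2$, where
\[
 m_1(x)=\frac{\pi e^{x/2}}{\pi^2+x^2},\qquad
 m_2(x)=\frac{\sqrt3}2\cdot\frac{e^{-x/6}}{1+e^x}.
\]

\begin{lemma}\label{lem:identity}
For a regular pair, $\norm g_{A^2}^2-\norm f_{A^2}^2=L(\mathcal O-\mathcal I)$, where
\[
 \mathcal O=\frac1\pi\int_\R\nu(x)e^{-x/2}m(x)\,dx,\qquad
 \mathcal I=-\sum_{j\geq0}t_jD(t_j).
\]
Moreover,
\begin{equation}\label{eq:middle}
 \frac1\pi\int_\R\nu(x)e^{-x/2}\,dx=cD(c).
\end{equation}
\end{lemma}

\begin{proof}
The function
\[
 U(X)=-\frac1{X\log X}-\frac{X^{2/3}}{1-X}
\]
is holomorphic in $\mathbb C\setminus(-\infty,0]$, since the two poles at $X=1$
cancel. Also $U(X)\to0$ as $X\to\infty$, and $XU(X)\to0$ as $X\to0$. Cauchy's
formula on a keyhole contour therefore gives
\[
 U(X)=-\frac1\pi\int_0^\infty\frac{\im U(-r+i0)}{X+r}\,dr.
\]
For $r=e^{-x}$ we have $-r\im U(-r+i0)=e^{-x/2}m(x)$. Thus, for $0<X<1$,
\[
 \frac1{\log(1/X)}=\sum_{j\geq0}X^{j+5/3}
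 +\frac1\pi\int_\R\frac X{X+e^{-x}}\,e^{-x/2}m(x)\,dx.
\]
Take $X=q^{k+1}$, multiply by $d_k$, and sum over $k$. Fubini's theorem applies
because $\sum\abs{d_k}<\infty$, and the first assertion follows. In the same way,
\eqref{eq:middle} follows from
$\sqrt X=\pi^{-1}\int_\R X(X+e^{-x})^{-1}e^{-x/2}\,dx$.
\end{proof}

From now on,
\[
 c=0.65,\qquad q=0.4225,\qquad L=0.8615658\ldots.
\]
With the notation of \eqref{eq:H}, we shall prove that
\begin{align}
 \mathcal O&\geq c\bigl(0.662\,D(c)+0.072\,\sigma\abs{H_0}^2\bigr),\label{eq:outer}\\
 \mathcal I&\leq c\bigl(0.662\,D(c)+0.072\,\sigma\abs{H_0}^2\bigr).\label{eq:inner}
\end{align}
By Lemma~\ref{lem:identity}, these two inequalities imply Theorem~\ref{thm:main}.

\section{Rigorous verification}\label{sec:verification}

Throughout this section, $\Lambda=1.583$. Note that
\[
 \frac{\pi(1-c)}{L\sqrt c}=1.58297\ldots<\Lambda.
\]

\subsection{A minorant for the density}

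Put $x_0=3L/2=1.2923487\ldots$ and $p(y)=y^2-(\abs y-3)_+^2$. Define a convex
$C^1$ function $\ell$ by
\[
 \ell(x_0+y)=0.662+
 \begin{cases}0.043\,p(y),&y\leq0,\\ 0.031\,p(y),&y\geq0.\end{cases}
\]

\begin{lemma}\label{lem:minorant}
We have $m\geq\ell$ on $\R$.
\end{lemma}

\begin{proof}
Write $\Delta=\pi^2+x^2$ and $\tau=e^x/(1+e^x)$, and note that
$2\abs x/\Delta\leq1/\pi$. We have
\begin{align*}
 \frac{m_1'}{m_1}&=\frac12-\frac{2x}\Delta\geq\frac12-\frac1\pi,&
 \frac{m_1''}{m_1}&=\frac14-\frac{2+2x}\Delta+\frac{8x^2}{\Delta^2},\\
 \frac{m_2'}{m_2}&=-\frac16-\tau,&
 m_2''&=\frac{\sqrt3}2e^{-x/6}C(\tau),
\end{align*}
where $C(\tau)=(1-\tau)(2\tau^2-\frac23\tau+\frac1{36})$. In particular, $m_1$
increases and $m_2$ decreases.

For $x\geq5$ we have $m_1\geq m_1(5)>1.097>\ell(5)$ and
$m_1'>0.199>0.186=\ell'$. For $x\leq-4$ we have
$m_2\geq m_2(-4)>1.656>\ell(-4)$ and $-m_2'>0.276>0.258=-\ell'$. This settles
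both tails.

Next we show that $m''\leq1/4$ on $[-4,5]$. The cubic $C$ is at most $1/36$ on
$[0,1/3]$, at most $0.098$ on $[0,1/2]$, and at most $0.165$ on $[0,1]$.
\begin{itemize}
\item On $[-4,-1]$ we have $m_1''/m_1\leq\frac14+\frac1\pi+\frac2{\pi^2}$ and
$m_1<0.176$. Hence $m_1''<0.136$. Also $m_2''<0.047$.
\item On $[-1,0]$ we have $m_1''/m_1\leq\frac14+\frac8{\pi^4}$ and $m_1\leq1/\pi$.
Hence $m_1''<0.106$. Also $m_2''<0.101$.
\item On $[0,5]$ we have $m_1''/m_1\leq\frac14-(2+(2-4/\pi)x)/\Delta\leq0.09$ and
$m_1<1.098$. Hence $m_1''<0.099$. Also $m_2''<0.143$.
\end{itemize}
Since $\ell$ is convex, it follows that on any subinterval of $[-4,5]$ of length
$1/2$, the function $m-\ell$ is at least the smaller of its two endpoint values
minus $1/128$. By Table~\ref{tab:values}, $m-\ell\geq0.0079>1/128$ at every
multiple of $1/2$ in $[-4,5]$.
\end{proof}

\begin{table}[ht]
\centering
\caption{Values of $m$, rounded down, and of $\ell$, rounded up.}
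\label{tab:values}
\begin{tabular}{@{}rcc@{\qquad\quad}rcc@{}}
\toprule
$x$&$m(x)$&$\ell(x)$&$x$&$m(x)$&$\ell(x)$\\
\midrule
$-4.0$&1.6728&1.6405&$1.0$&0.6736&0.6657\\
$-3.5$&1.5311&1.5115&$1.5$&0.6717&0.6634\\
$-3.0$&1.3972&1.3825&$2.0$&0.6896&0.6776\\
$-2.5$&1.2698&1.2535&$2.5$&0.7235&0.7073\\
$-2.0$&1.1478&1.1245&$3.0$&0.7710&0.7524\\
$-1.5$&1.0315&0.9973&$3.5$&0.8314&0.8131\\
$-1.0$&0.9232&0.8880&$4.0$&0.9053&0.8893\\
$-0.5$&0.8276&0.8002&$4.5$&0.9941&0.9797\\
$0.0$&0.7513&0.7339&$5.0$&1.1001&1.0727\\
$0.5$&0.6994&0.6890&&&\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The annular term}

With $s=ce^{-y}$, inequality \eqref{eq:kernel} becomes
\[
 \sqrt{\nu(x_0+y)\,\nu(x_0-y)}\geq\kappa(y)\abs{W(0)},
\]
where
\[
 \kappa(y)=\frac{1-q}{1+q+2c\cosh y}
 =\frac1{1+e^{-y-L/2}}-\frac1{1+e^{-y+L/2}}.
\]
Thus $\kappa/L$ is the convolution of the logistic density, whose variance is
$\pi^2/3$, with the uniform density on $[-L/2,L/2]$. Since also
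$\kappa(y)\leq(1-q)e^{-\abs y}/c$, we get
\[
 \frac1L\int_\R p(y)\kappa(y)\,dy
 \geq\frac{\pi^2}3+\frac{L^2}{12}-\frac{4(1-q)}{cL}\,e^{-3}>3.146.
\]
We now use Lemma~\ref{lem:minorant}, equation \eqref{eq:middle}, the relation
$e^{-x_0/2}=c^{3/2}$, and the inequality of arithmetic and geometric means. Since
$\sqrt{0.031\cdot0.043}>0.0365$, they give
\begin{align*}
 \mathcal O-0.662\,cD(c)
 &\geq\frac{c^{3/2}}\pi\int_0^\infty p(y)
 \bigl(0.031\,e^{-y/2}\nu(x_0+y)\\
 &\hspace{9em}+0.043\,e^{y/2}\nu(x_0-y)\bigr)\,dy\\
 &\geq\frac{c^{3/2}L}\pi\cdot0.0365\cdot3.146\,\abs{W(0)}\\
 &\geq c\cdot\frac{0.0365\cdot3.146}\Lambda\,\sigma\abs{H_0}^2.
\end{align*}
The last step uses \eqref{eq:H}. The final fraction exceeds $0.0725$, so
\eqref{eq:outer} holds.

\subsection{Factoring the Wronskian}

We next construct the factors required in Lemma~\ref{lem:curvature}. In the
variable $\zeta=z/\sqrt c$, the inner disk is $\abs\zeta\leq\sqrt c$. Set
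\[
 \xi=1-\sigma^2,\qquad \alpha=1.03+\min\{\xi/2,\,1/5\},\qquad
 \gamma=\frac\sigma\Lambda,\qquad \rho=\frac\alpha\Lambda,
\]
so that $0\leq\gamma<\rho<1$. By \eqref{eq:w}, the function
$\chi=(w-\sigma)/(\Lambda-\gamma w)$ maps $\D$ into itself and vanishes at $0$,
and
\[
 \delta:=\abs{\chi'(0)}\leq\frac{\Lambda\xi}{\Lambda^2-1+\xi}
 \leq\min\{1.052\,\xi,\ 0.632\}.
\]
The Schwarz--Pick lemma for $\chi(\zeta)/\zeta$ shows that, for
$\abs\zeta\leq\sqrt c$,
\[
 \Lambda\abs\chi\leq\Lambda\sqrt c\,\frac{\sqrt c+\delta}{1+\sqrt c\,\delta}
 <1.03+\frac{0.447\,\delta}{1+0.8\,\delta}\leq\alpha.
\]
Hence $\psi=\chi/\rho$ satisfies $\abs\psi<1$ on this closed disk. There we have
\[
 w=AB,\qquad A=\frac{\alpha+\sigma\psi}{1+\gamma\rho\psi},\qquad
 B=\frac{\sigma+\alpha\psi}{\alpha+\sigma\psi},
\]
with $0<\abs A<\Lambda$ and $\abs B<1$. Define a $\mathbb C^2$-valued holomorphic
function by
\[
 \varphi=\frac1{\sqrt2}\bigl(\sqrt A,\ w/\sqrt A\bigr),\qquad\text{so that}\quad
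 \abs\varphi^2=\frac{\abs A(1+\abs B^2)}2\leq\abs A.
\]
Apply Lemma~\ref{lem:curvature} to $(F,G)$, with factors $A/(1-c)$ and $B$, and
multiply by $\abs h^2$. This gives
\begin{equation}\label{eq:pointwise}
 \abs{f(z)}^2-\abs{g(z)}^2\leq\frac{q-\abs z^2}{c(1-c)}\,
 \abs{H(\zeta)\varphi(\zeta)}^2,\qquad \abs z\leq c.
\end{equation}

We need three bounds for $\varphi$. First,
\begin{equation}\label{eq:phi0}
 \abs{\varphi(0)}^2=\frac12\Bigl(\alpha+\frac{1-\xi}\alpha\Bigr)
 \leq1.0005-\frac\xi3.
\end{equation}
Indeed, the middle expression is convex in $\xi$ on $[0,0.4]$ and linear on
$[0.4,1]$. At $\xi=0$, $0.4$, $1$ it is at most $1.0005$, $0.859$, $0.615$.

Second, $A'(0)=\beta w'(0)$, where
$\beta=\sigma(1-\rho^2)/(\alpha(1-\gamma^2))$ lies in $[0,1]$. Since
$\abs{w'(0)}\leq\xi$, we get
\begin{equation}\label{eq:phi1}
 \abs{\varphi'(0)}^2=\frac{\abs{w'(0)}^2}{2\alpha}
 \Bigl(\frac{\beta^2}4+\Bigl(1-\frac{\beta\sigma}{2\alpha}\Bigr)^2\Bigr)
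 \leq\frac{5\xi^2}{8\alpha}\leq0.607\,\xi.
\end{equation}

Third, let $M^2$ be the mean of $\abs A^2$ over $\abs\zeta=\sqrt c$. We have
$A=\alpha+\sigma(1-\rho^2)\psi/(1+\gamma\rho\psi)$ and $\psi(0)=0$. Littlewood's
subordination theorem therefore gives
\[
 M^2\leq\alpha^2+\frac{\sigma^2(1-\rho^2)^2}{1-\gamma^2\rho^2}.
\]
The fraction increases with $\sigma$ and decreases with $\rho$. It is thus at most
its value for $\sigma=1$ and $\alpha=1.03$, which is less than $0.4002$. Hence
\begin{equation}\label{eq:M}
 M\leq\alpha+0.179\leq\min\{1.209+\xi/2,\ 1.409\}.
\end{equation}

\subsection{The inner term}

Write $H\varphi=\sum V_k\zeta^k$ and $e_k=c^k\abs{V_k}^2$. Averaging
\eqref{eq:pointwise} over $\abs z^2=qy$, where $0<y<1$, gives
\[
 -D(qy)\leq\frac{q(1-y)}{c(1-c)}\sum_{k\geq0}e_ky^k.
\]
Take $y=y_j=q^{j+2/3}$, so that $qy_j=t_j$. Multiplying by $t_j$ and summing over
$j$, we find that $\mathcal I\leq c\sum_kQ_ke_k$, where
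\[
 Q_k=\frac q{1-c}\sum_{j\geq0}y_j^{k+1}(1-y_j)
 =\frac q{1-c}\Bigl(\frac{q^{2(k+1)/3}}{1-q^{k+1}}
 -\frac{q^{2(k+2)/3}}{1-q^{k+2}}\Bigr).
\]
The sequence $Q_k$ decreases, and $Q_0<0.7111$, $Q_1<0.2329$, $Q_2<0.1078$.
Therefore
\begin{equation}\label{eq:three}
 \frac{\mathcal I}c\leq0.6033\,e_0+0.1251\,e_1+0.1078\sum_{k\geq0}e_k.
\end{equation}

Put $J=\sum_{k\geq1}\abs{H_k}^2$. We have $e_0=\abs{H_0}^2\abs{\varphi(0)}^2$ and
\[
 e_1=c\,\abs{H_0\varphi'(0)+H_1\varphi(0)}^2
 \leq c\Bigl(\frac54\abs{H_0}^2\abs{\varphi'(0)}^2+5J\abs{\varphi(0)}^2\Bigr).
\]
The sum $\sum e_k$ is the mean of $\abs H^2\abs\varphi^2$ over $\abs\zeta=\sqrt c$.
On this circle write $\widetilde H=H-H_0$ and
\[
 \abs H^2=\bigl(\abs{H_0}^2+2\re(\overline{H_0}\widetilde H)\bigr)
 +\abs{\widetilde H}^2.
\]
The mean of $\abs{\widetilde H}^2$ is at most $cJ$. The term in parentheses
therefore has mean square at most
$\abs{H_0}^4+2cJ\abs{H_0}^2\leq(\abs{H_0}^2+cJ)^2$. We apply the Cauchy--Schwarz
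inequality and $\abs\varphi^2\leq\abs A$ to that term, and the bound
$\abs\varphi^2\leq\Lambda$ to the other. This gives
\[
 \sum_{k\geq0}e_k\leq M\bigl(\abs{H_0}^2+cJ\bigr)+\Lambda cJ.
\]

Insert these estimates in \eqref{eq:three} and use
\eqref{eq:phi0}--\eqref{eq:M}. The coefficient of $J$ is at most
\[
 0.65\bigl(0.1251\cdot5\cdot1.0005+0.1078\,(1.409+1.583)\bigr)<0.62.
\]
The coefficient of $\abs{H_0}^2$ is at most
\[
 0.6033\Bigl(1.0005-\frac\xi3\Bigr)+0.0617\,\xi+0.1078\Bigl(1.209+\frac\xi2\Bigr)
 \leq0.734-0.085\,\xi.
\]
Since $\xi\geq1-\sigma$, the right side is at most $0.662+0.072\,\sigma$. Finally,
$D(c)=\abs{H_0}^2+J$, so \eqref{eq:inner} follows. This completes the proof of
Theorem~\ref{thm:main}. \qed

\begin{remark}\label{rem:final}
We now have $0.65\leq c_2<0.6778995$. We have not been able to decide whether
Wang's upper bound is the exact value.

The bound $\abs{w(0)}\leq1$ of Proposition~\ref{prop:normal} cannot be improved,
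and it is attained, in the limit, by the quotients behind the known upper bounds
\cite{Shen,Wang2008}. For $n\geq2$, let
\[
 f=a+z^n,\qquad g=z(1+az^n),\qquad a=\frac{c-c^n}{1-c^{n+1}}.
\]
Then $\abs f\leq\abs g$ on $\A$, and on the middle circle
$\abs g^2-\abs f^2=a(1-c)\abs{1-z^n}^2$. This corresponds to
$h=\sqrt{a(1-c)}\,(1-z^n)$ and $\abs{w(0)}=1$, for every $n$. For these pairs, the
main loss in our proof occurs in \eqref{eq:outer}.
\end{remark}

\end{document}
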